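\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Lz}{\mathcal L}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\before}{before}
\DeclareMathOperator{\after}{after}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Bx}{Box}
\newcommand{\ES}{\textnormal{\texttt{EmptyScope}}}
\newcommand{\Drain}{\textnormal{\texttt{Drain}}}
\newcommand{\Solve}{\textnormal{\texttt{Solve}}}

\begin{document}
\title{A sweep proof for the symmetric lifting algorithm for parity games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The symmetric lifting algorithm of Jurdzi\'nski, Morvan, Ohlmann and
Thejaswini (2020) keeps one labelling for each player of a parity game and
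lets each accelerate the other. We give a short, self-contained proof of its
correctness theorem, for all games, all trees and all choices of lifts.

We divide the pairs of labels into strips, listed in an order compatible with
the pointwise order. For any two labellings, the first occupied strip holds a
vertex that can be lifted out of it. Applied to the current labellings, this
fact shows that the algorithm makes progress. Applied to one current
labelling and an attractor decomposition of the opponent, it shows that
accelerations are sound.

We also derive the two companion results, on the number of recursive calls
and on the simulation of attractor-based algorithms. Their original
statements need corrections, as we show by examples.
\end{abstract}

\subsubsection*{Context.}

Parity games are the algorithmic core of model checking for the modal
$\mu$-calculus and of many problems on tree automata~\cite{EJ91}. Calude et
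al.~\cite{CJKLS17} solved them in quasi-polynomial time. Preprints from 2026
give polynomial-time algorithms of high degree, by methods unrelated to those
considered here; see~\cite{Com26} and its references. Our subject is the link
between two classical families: lifting algorithms~\cite{Jur00,JL17}, and
algorithms based on attractors~\cite{McN93,Zie98,Par19}. Both can be
parametrized by ordered trees~\cite{CDFJLP19,JM20}.

\subsubsection*{State-of-the-art.}

Jurdzi\'nski, Morvan, Ohlmann and Thejaswini~\cite{JMOT20} joined the two
families with an algorithm that lifts a labelling for each player. When all
the vertices of the current subproblem are valid for one player, it
\emph{accelerates}: it raises their labels for the other player all at once.
A similar shortcut, on the whole game, is used in the solver
Oink~\cite{vDij18}. Later, Thejaswini, Ohlmann and Jurdzi\'nski~\cite{TOJ22}
gave a related technique in which a recursive algorithm reuses attractor
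decompositions from earlier calls. Ohlmann's thesis~\cite{Ohl21} also treats
symmetric lifting. We did not have its text at hand, and our comparisons are
with~\cite{JMOT20}.

The main theorem~\cite[Theorem~3]{JMOT20} says that the algorithm sends every
vertex to the top position for one of the players, and that neither labelling
exceeds the least attractor decomposition of its player. The proof is an
induction on the recursion tree, which contains a second induction on the
children of a node and tracks three pairs of labellings per child. It runs an
attractor argument separately for two kinds of regions. Accelerations are
then justified by comparison with an execution in which they are switched
off.

\subsubsection*{Contributions and outline.}

After the definitions in Sections~\ref{sec:prelim} and~\ref{sec:lab},
Section~\ref{sec:sym} proves the main theorem in full, as
Theorem~\ref{thm:main}. We view an execution as a single sweep along a list
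of strips, so one invariant replaces the nested inductions. Both conclusions
then come from Lemma~\ref{lem:first}, which is about arbitrary labellings and
does not mention the algorithm.

The play in the proof of that lemma adapts the attractor argument
of~\cite[Appendix~B]{JMOT20}, and the order of the strips is a tree version
of Morton's Z-order~\cite{Mor66}. What we add is the use of this order to
detach the argument from the recursion, and its application to a mixed pair
of labellings, which gives soundness directly.

The same invariant yields the other two theorems of~\cite{JMOT20} about the
algorithm, neither of which holds exactly as printed. The complexity bound
(Subsection~\ref{sec:complexity}) needs a condition on the lifts, and it
counts only the calls that do not accelerate. The simulation of the algorithm
of~\cite{JM20} (Section~\ref{sec:attr}) needs a game without self-loops.
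Appendix~\ref{app:examples} shows that none of these three restrictions can
be dropped. No result of~\cite{JMOT20} is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Parity games.}

Fix an even integer $d\ge2$ and a parity game $\G$. This is a finite directed
graph $(V,E)$ in which each vertex $v$ has at least one successor, an owner
($\Even$ or $\Odd$) and a priority $\pi(v)\in\{1,\dots,d\}$. We put
$|\G|=|V|$ and write $\bar R$ for the opponent of player $R$.

Player $R$ \emph{forces} a set $X\subseteq V$ from $v$ if either $R$ owns $v$
and some successor of $v$ is in $X$, or $\bar R$ owns $v$ and all its
successors are in $X$. This fails exactly when $\bar R$ forces $V\setminus X$
from $v$.

\subsubsection*{Even and Odd trees.}

Fix finite ordered trees $\T^\Even$ and $\T^\Odd$, with roots of level $d$
and $d+1$. A child is two levels below its parent, and the leaves are exactly
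the nodes of level $0$ or $1$. We write $|\T^R|$ for the number of nodes and
$\delta$ for the largest number of children of a node in either tree.

\section{Labellings and attractor decompositions}\label{sec:lab}

The notions in this section are those of~\cite{JMOT20}. We define validity
directly for vertices, rather than through edges.

\subsubsection*{Lazification.}

To each node $z$ we attach a linearly ordered set $[z]$ of \emph{positions}.
For a leaf, $[z]=\{z\}$. If $z$ has children $z_1,\dots,z_k$, then $[z]$ is
\begin{equation}\label{eq:lazy}
 z<\ell_0<[z_1]<\ell_1<\dots<[z_k]<\ell_k ,
\end{equation}
where the $\ell_i$ are new \emph{lazy} positions of level $\level(z)-1$. We
put $\before(z_i)=\ell_{i-1}$ and $\after(z_i)=\ell_i$. If $z$ is the root of
$\T^R$, then $\Lz^R$ consists of $[z]$ followed by one more lazy position
$\top=\after(z)$, of level $\level(z)+1$. Thus $\after(z)$ is always the
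first position above $[z]$, and $|\Lz^R|\le3|\T^R|$.

\subsubsection*{Labellings and validity.}

An \emph{$R$-labelling} is a map $\mu:V\to\Lz^R$ with $\pi(v)=\level(\mu(v))$
when $\mu(v)$ is a node, and $\pi(v)\le\level(\mu(v))$ when $\mu(v)$ is lazy.
In particular, $\mu(v)\in[z]$ implies $\pi(v)\le\level(z)$. Labellings are
compared pointwise.

\begin{definition}
A vertex $v$ is \emph{valid} in an $R$-labelling $\mu$ if
\begin{itemize}
\item $\mu(v)=\top$, or
\item $\mu(v)$ is a node $z$ and $R$ forces $\mu^{-1}(<\after(z))$ from $v$, or
\item $\mu(v)$ is a lazy position $\ell$ and $R$ has a strategy from $v$ to
reach $\mu^{-1}(<\ell)$ without leaving $\mu^{-1}(\le\ell)$.
\end{itemize}
An \emph{attractor decomposition} embedded in $\T^R$ is an $R$-labelling in
which every vertex is valid. The \emph{destination} $d_\mu(v)$ is the least
$r\ge\mu(v)$ such that $\mu[v\mapsto r]$ is a labelling in which $v$ is valid.
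\end{definition}

We need three routine facts, which also appear in~\cite{JMOT20}.

\begin{lemma}\label{lem:basic}
Let $\mu$ be an $R$-labelling and $v$ a vertex.
\begin{enumerate}
\item If $\mu\le\mu'$, $\mu(v)=\mu'(v)$ and $v$ is valid in $\mu'$, then $v$
is valid in $\mu$.
\item If $\mu\le\lambda$ for an attractor decomposition $\lambda$, then
$d_\mu(v)\le\lambda(v)$.
\item If $d_\mu(v)\in[z]$, then $R$ forces $\mu^{-1}(<\after(z))$ from $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lowering labels enlarges the sets in the definition of validity.
(2)~Apply (1) to $\mu[v\mapsto\lambda(v)]\le\lambda$.
(3)~Let $r=d_\mu(v)$ and $\mu'=\mu[v\mapsto r]$. We have
$\after(r)\le\after(z)$ if $r$ is a node, and $r<\after(z)$ if $r$ is lazy.
In both cases validity in $\mu'$ lets $R$ force $\mu'^{-1}(<\after(z))$,
which is contained in $\mu^{-1}(<\after(z))$.
\qed
\end{proof}

The constant labelling $\top$ is an attractor decomposition, and by the first
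item so is the minimum of two attractor decompositions. Hence there is a
least one embedded in $\T^R$, which we call $\lambda^R$.

\section{The symmetric lifting algorithm}\label{sec:sym}

\subsection{Introducing the algorithm}

A pair of labellings $\mu=(\mu^\Even,\mu^\Odd)$ places each vertex at a point
of the grid $\Lz^\Even\times\Lz^\Odd$, ordered pointwise. A vertex $v$
\emph{lies in} a set of points $S$ if $\mu(v)\in S$, and $S$ is \emph{vacant}
if no vertex lies in it. The terms $R$-label, $R$-valid and $R$-destination
refer to $\mu^R$. The destination of $v$ is the point formed by its two
destinations. To \emph{lift} $v$ is to move it to a larger point, allowed by
its priority, that does not exceed its destination.

\subsubsection*{Boxes and strips.}

From now on $x$ is a node of some player $P$, and $y$ is a node of the
opponent $Q$ with $\level(y)=\level(x)+1$. We write the two factors of a
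subset of the grid in either order, and put
\[
 \Bx(x,y)=[x]\times[y].
\]
Let $y_1,\dots,y_k$ be the children of $y$, let $\ell_0,\dots,\ell_k$ be the
lazy positions around them, and let $S_i=[x]\times\{\ell_i\}$.
Following~\eqref{eq:lazy}, we cut the box along its $Q$-coordinate into
\begin{equation}\label{eq:cut}
 [x]\times\{y\},\quad S_0,\quad \Bx(y_1,x),\quad S_1,\quad\dots,\quad
 \Bx(y_k,x),\quad S_k .
\end{equation}
If $y$ is a leaf, only the first piece is present. That piece is always
vacant, since a vertex in it would have priority equal to $\level(y)$ and at
most $\level(x)$.

Start with the box of the two roots, and keep replacing boxes by their pieces
until no box is left. We call the members of the resulting list
\emph{strips}. At the end of the list we put the \emph{border}, the set of
points with a coordinate $\top$. The list now partitions the grid, and every
box is a union of consecutive strips. The word \emph{earlier} refers to this
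list.

\begin{lemma}\label{lem:order}
If $p\le p'$ are points of the grid, then $p'$ is not earlier than $p$.
\end{lemma}

\begin{proof}
This is clear if $p'$ is on the border. Otherwise both points are in the root
box. If they end in different strips, consider the cut that separates them.
It lists its pieces in increasing order of one coordinate, so the piece of
$p$ comes first.
\qed
\end{proof}

\begin{lemma}[First strip]\label{lem:first}
Take any pair of labellings $\mu$, and a strip $S=[x]\times\{\ell\}$ such
that no vertex lies earlier than $S$. If all vertices in $S$ have their
$P$-destination in $[x]$, then none of them is $Q$-valid. In particular, if
all vertices in $S$ have their destination in $S$, then $S$ is vacant.
\end{lemma}

\begin{proof}
Suppose that a $Q$-valid vertex lies in $S$. Then $\ell$ is lazy and is not
$\top$. From this vertex, let $Q$ follow a strategy that reaches a $Q$-label
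below $\ell$ without exceeding $\ell$. While the play is in $S$, let $P$
force a $P$-label below $\after(x)$, as Lemma~\ref{lem:basic}(3) allows. The
strategy of $Q$ makes the play leave $S$, and the first vertex $w$ outside
$S$ has $\mu^P(w)\le\max[x]$ and $\mu^Q(w)\le\ell$. So $\mu(w)$ is below a
point of $S$. By Lemma~\ref{lem:order}, $w$ lies earlier than $S$, a
contradiction.
\qed
\end{proof}

\subsection{Pseudo-code and proof of correctness}

Algorithm~\ref{alg:sym} is Algorithm~2 of~\cite{JMOT20} in our
notation.\footnote{Their $\mathrm{Scope}(n)$ is our box without its vacant
first piece, their $B(n_i)$ is $S_{i-1}$, and their $A(n_k)$ is $S_k$. The
printed definition of $A(n_k)$ omits the point $(x,\ell_k)$. We treat this as
a misprint, because the partition of the scope stated there requires that
point.} All choices left open in it may be made arbitrarily.

\begin{algorithm}[ht]
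\DontPrintSemicolon
\SetKwProg{proc}{procedure}{:}{}
\proc{$\Drain(S)$}{
  \While{some vertex $v$ in $S$ has its destination outside $S$}{
    lift $v$ to a point outside $S$\;}}
\proc{$\ES(x,y)$}{
  \eIf{for some player $R$, all vertices in $\Bx(x,y)$ are $R$-valid}{
    let $z\in\{x,y\}$ be the node of $\bar R$\;
    give all these vertices the $\bar R$-label $\after(z)$
      \tcp*{acceleration}
  }{
    \For{$i\leftarrow1$ \KwTo $k$}{
      $\Drain(S_{i-1})$\;
      $\ES(y_i,x)$\;}
    $\Drain(S_k)$\;}}
$\mu\leftarrow$ the least pair of labellings\;
$\ES(\text{root of }\T^\Even,\ \text{root of }\T^\Odd)$\;
\Return{$\mu$}\;
\caption{Symmetric lifting.}\label{alg:sym}
\end{algorithm}

\begin{theorem}\label{thm:main}
Every execution of Algorithm~\ref{alg:sym} terminates, and its output
satisfies:
\begin{itemize}
\item each vertex $v$ has $\mu^\Even(v)=\top$ or $\mu^\Odd(v)=\top$;
\item $\mu^\Even\le\lambda^\Even$ and $\mu^\Odd\le\lambda^\Odd$.
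\end{itemize}
\end{theorem}

\begin{proof}
Write $\lambda=(\lambda^\Even,\lambda^\Odd)$. An execution is a sequence of
steps, each of which drains a strip or accelerates a box. Since the recursion
follows~\eqref{eq:cut}, these regions run through the list of strips in
order, skipping only strips that are always vacant. We maintain the following
invariant, which at the end is the theorem:
\begin{center}
\emph{$\mu\le\lambda$, and all strips passed so far are vacant.}
\end{center}
It holds initially. Labels only increase, so by Lemma~\ref{lem:order} no
vertex returns to an earlier strip. It remains to check that each step
vacates its region and preserves $\mu\le\lambda$.

\emph{Draining a strip.} Each iteration removes a vertex from the strip, so
the loop stops. The strip is then vacant by Lemma~\ref{lem:first}. Lifts
preserve $\mu\le\lambda$ by Lemma~\ref{lem:basic}(2).

\emph{Accelerating a box.} The box clearly becomes vacant. Let $\mu$ be the
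pair just before the step, and define the mixed pair $\nu\ge\mu$ by
\[
 \nu^R=\mu^R,\qquad \nu^{\bar R}=\lambda^{\bar R}.
\]
By Lemma~\ref{lem:order} and the invariant, $\nu$ places no vertex earlier
than the box, and any vertex that $\nu$ places in the box is also placed
there by $\mu$. Such a vertex is valid in both $\mu^R$ and
$\lambda^{\bar R}$, so under $\nu$ it is already at its destination. By
Lemma~\ref{lem:first}, no strip of the box can be the first one occupied by
$\nu$. Hence $\nu$ leaves the box vacant.

Now let $v$ be a vertex moved by the step. Then $\mu(v)$ is in the box, while
$\nu(v)\ge\mu(v)$ is outside it and has the same $R$-coordinate. Therefore
$\lambda^{\bar R}(v)\ge\after(z)$, as required.
\qed
\end{proof}

\subsection{Complexity analysis}\label{sec:complexity}

Call a lift of $v$ \emph{eager} if it raises the $R$-label of $v$ for each
player $R$ for whom $v$ is invalid. Lifting to the destination is eager, and
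is always an available choice in \Drain. As in~\cite[Appendix~C]{JMOT20}, we
charge calls to increases of one labelling.

\begin{theorem}\label{thm:complexity}
Let $M=3d\,|\G|\min(|\T^\Even|,|\T^\Odd|)$. If all lifts are eager, then at
most $M$ calls to \ES{} do not accelerate, and there are at most $1+\delta M$
calls in all.
\end{theorem}

\begin{proof}
Fix a player $R$ and a call that does not accelerate. Its box holds an
$R$-invalid vertex $v$, which leaves the box during the call. Suppose that
$\mu^R$ stays constant throughout the call. Then $v$ is still $R$-invalid
when it moves. But both an eager lift and an acceleration raise the $R$-label
of an $R$-invalid vertex that they move, a contradiction.

So $\mu^R$ increases during each such call, and it can increase at most
$3|\G||\T^R|$ times. These calls have $\level(x)\in\{1,\dots,d\}$, and calls
of equal level do not overlap in time. This gives the first bound. Every call
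but the first is made by one that does not accelerate, which gives the
second.
\qed
\end{proof}

\begin{remark}
Theorem~4 of~\cite{JMOT20} asserts a bound of $O(M)$ on all calls, for
arbitrary lifts. Examples~\ref{ex:lifts} and~\ref{ex:calls} refute this. The
asserted bound does hold if lifts are eager and the acceleration branch is
executed by the caller, a change that affects no label.
\end{remark}

\section{Relations to attractor-based algorithms}\label{sec:attr}

A \emph{subgame} is a set $H\subseteq V$ in which every vertex has a
successor. For $Z\subseteq H$, the attractor $\Attr_R^H(Z)$ is obtained from
$Z$ by repeatedly adding vertices from which $R$ forces the current set in
$H$. It is the set from which $R$ can ensure a visit to $Z$ in $H$. Its
complement in $H$ is a subgame, from which only vertices of $\bar R$ have
edges into the attractor.

The universal algorithm of Jurdzi\'nski and Morvan~\cite{JM20} runs the
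following procedure on $V$ and the two roots. If $H=\varnothing$, then
$\Solve(H,x,y)$ returns $\varnothing$. Otherwise it sets $H_1=H$, computes
for $i=1,\dots,k$
\begin{align*}
 A_i&=\Attr_P^{H_i}\bigl(H_i\cap\pi^{-1}(\level(x))\bigr),\\
 U_i&=\Solve(H_i\setminus A_i,\,y_i,\,x),\\
 H_{i+1}&=H_i\setminus\Attr_Q^{H_i}(U_i),
\end{align*}
and returns $H_{k+1}$.

\subsection{Short-lifts and resets}

The variant of~\cite[Algorithm~4]{JMOT20} replaces $\Drain(S_{i-1})$, for
$1\le i\le k$, by (a), (b) and (c) below. It replaces $\Drain(S_k)$ by (a)
and (d), and ends every call with the \emph{reset} (e).
\begin{itemize}
\item[(a)] While a vertex in the strip has $P$-destination at least
$\after(x)$, give it the $P$-label $\after(x)$.
\item[(b)] While a vertex in the strip has $Q$-destination at least $\ell_i$,
give it the $Q$-label $\ell_i$.
\item[(c)] Give each vertex left in the strip its least allowed $Q$-label in
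$[y_i]$.
\item[(d)] Give each vertex left in the strip the $Q$-label $\after(y)$.
\item[(e)] Give each vertex in $\{\after(x)\}\times([y]\setminus\{y\})$ the
$Q$-label $\ell_0$.
\end{itemize}

Theorem~\ref{thm:main} and its invariant hold for the variant. Indeed, the
vertices left in the strip after (a) are $Q$-invalid by
Lemma~\ref{lem:first}, and stay so until they move by
Lemma~\ref{lem:basic}(1). Thus (a)--(d) only perform lifts, and they
implement \Drain. A reset only lowers labels. It moves vertices within
$\{\after(x)\}\times[y]$, which is a single strip of the caller, or part of
the border for the first call.

\subsection{Simulating attractor-based algorithms}

In this subsection $\G$ has no self-loops. This hypothesis is missing
from~\cite[Theorem~5]{JMOT20}; see Example~\ref{ex:loops}. It can be met
without changing any winner, by subdividing each self-loop with a vertex of
the same priority.

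\begin{theorem}\label{thm:sim}
Let $\G$ have no self-loops. Suppose that the variant returns $\mu$ after $t$
calls to \ES, and that the universal algorithm returns $D$ after $t'$ calls
to \Solve. Then $\mu^\Odd$ is $\top$ on $D$, $\mu^\Even$ is $\top$ on
$V\setminus D$, and $t\le t'\le(\delta+1)t$.
\end{theorem}

As in~\cite[Appendix~D]{JMOT20}, we match (a) and (b) with the two attractor
computations. One lemma covers both. For a node $z$ of player $R$, call a
vertex \emph{$z$-low} if its $R$-label is at most $z$ or is the first lazy
position of $[z]$. Call it \emph{$z$-high} if its $R$-label is at least
$\after(z)$.

\begin{lemma}\label{lem:threshold}
Suppose that every vertex is $z$-low or $z$-high, and let $v$ be $z$-low with
$R$-destination $r\ge z$. Then $r\ge\after(z)$ if and only if
$\pi(v)>\level(z)$ or $\bar R$ forces the set of $z$-high vertices from $v$.
\end{lemma}

\begin{proof}
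If $r\in[z]$, then $\pi(v)\le\level(z)$, and $R$ forces the $z$-low vertices
by Lemma~\ref{lem:basic}(3). Conversely, assume these two properties. If
$\pi(v)=\level(z)$, then the label of $v$ is at most $z$, and $v$ is valid
when given the label $z$. Otherwise $\level(z)\ge2$, so $z$ is not a leaf.
Then $v$ is valid when given the last position of $[z]$, because all other
$z$-low vertices are strictly below that position and $v$ is not its own
successor. In both cases $r<\after(z)$.
\qed
\end{proof}

Consider the start of a call $\ES(x,y)$. Let $H$ be the set of vertices in
its box, and let $X$ and $Y$ be the sets of $x$-high and $y$-high vertices.
The call is \emph{clean} if
\begin{itemize}
\item[(i)] all vertices outside $X$ are $x$-low, all vertices outside $Y$ are
$y$-low, and $X\cap Y=\varnothing$;
\item[(ii)] $H$ is a subgame, and each edge leaving $H$ goes from a vertex of
$P$ to $X$, or from a vertex of $Q$ to $Y$.
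\end{itemize}
The first call is clean, with $H=V$. So Theorem~\ref{thm:sim} is a case of
the next lemma.

\begin{lemma}
For a clean call of the variant, let $D=\Solve(H,x,y)$. The net effect of the
call is to set $\mu^Q$ to $\after(y)$ on $D$ and $\mu^P$ to $\after(x)$ on
$H\setminus D$. The numbers of calls in the two computations satisfy
$t\le t'\le(\delta+1)t$.
\end{lemma}

\begin{proof}
We use induction on $\level(x)$. By (i), the reset does not alter a vertex
that still has its initial labels. If $H$ is empty, nothing moves and
$t=t'=1$. Otherwise $y$ is not a leaf and $H$ lies in $S_0$. Since $H$, $X$
and $Y$ are disjoint, (ii) gives, for all $Z\subseteq H$ and from every
vertex of $H$,
\begin{equation}\label{eq:force}
\begin{aligned}
 P\text{ forces }Y\cup Z\text{ in }\G&\iff P\text{ forces }Z\text{ in }H,\\
 Q\text{ forces }X\cup Z\text{ in }\G&\iff Q\text{ forces }Z\text{ in }H.
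\end{aligned}
\end{equation}
Taking $Z=\varnothing$, Lemma~\ref{lem:threshold} shows that all vertices of
$H$ have their $P$-destination in $[x]$. By Lemma~\ref{lem:first}, none of
them is $Q$-valid.

\emph{The call accelerates.} Then all of $H$ is $P$-valid and receives the
$Q$-label $\after(y)$. From a vertex of $H$ with a lazy $P$-label, $P$ can
reach a smaller $P$-label through $x$-low vertices. By (ii), these moves of
$P$ do not leave $H$, and in $H$ the only smaller label is $x$. Hence
$A_1=H$. So all $U_i$ are empty, $D=H$, $t=1$ and $t'=k+1$.

\emph{The call does not accelerate.} We show for $i=1,\dots,k+1$ that, after
(a) has been run on $S_{i-1}$:
\begin{quote}
$H_i$ lies in $S_{i-1}$ with its initial $P$-labels; $H\setminus H_i$ has
$P$-label $\after(x)$ and $Q$-labels between $\ell_0$ and $\ell_{i-1}$; all
other vertices have their initial labels.
\end{quote}
For $i=1$ this holds because (a) moves nothing. Assume it for some $i\le k$.
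As $H_i$ comes from $H$ by removing attractors of $Q$, both (ii)
and~\eqref{eq:force} hold with $H_i$ in place of $H$ and
$X\cup(H\setminus H_i)$ in place of $X$.

During (b), the $y_i$-high vertices are those of $Y$ and those already moved
by (b), and all others are $y_i$-low. The vertices in the strip are
$Q$-invalid, so their $Q$-destinations are at least $y_i$. By
Lemma~\ref{lem:threshold} and~\eqref{eq:force}, such a vertex can be moved
exactly when it has priority $\level(x)$ or $P$ forces the moved vertices
from it in $H_i$. Thus (b) moves exactly $A_i$.

After (c), the call $\ES(y_i,x)$ is clean. Indeed, its box holds the subgame
$H_i\setminus A_i$, no label is strictly between low and high, the $y_i$-high
vertices $Y\cup A_i$ are $x$-low, and only $Q$ can enter $A_i$ from
$H_i\setminus A_i$. By induction, this call gives $U_i$ the $P$-label
$\after(x)$ and leaves $H_i\setminus U_i$ in $S_i$ with its initial
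$P$-labels. By Lemma~\ref{lem:threshold} and~\eqref{eq:force} again, (a) now
moves exactly $\Attr_Q^{H_i}(U_i)\setminus U_i$. This proves the statement
for $i+1$.

Finally, (d) gives $D=H_{k+1}$ the $Q$-label $\after(y)$, and (e) restores
the $Q$-labels of $H\setminus D$. The bounds on $t'$ follow by summing over
the $k$ recursive calls.
\qed
\end{proof}

\section{Conclusion and perspective}

Progress and soundness of symmetric lifting both follow from the fact that
the first occupied strip is never stable. The mixed-pair argument applies to
any initial segment of the list of strips, so it may support accelerations
that do not follow the recursion. We leave open whether a bound like that of
Theorem~\ref{thm:complexity} holds for short-lifts without resets, since
these lifts need not be eager.

\appendix

\section{The restrictions in Theorems~\ref{thm:complexity}
and~\ref{thm:sim}}\label{app:examples}

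In all three examples, Even owns every vertex and $\T^\Even$ is a path
$x_d,\dots,x_2,x_0$, indexed by level. Points are written with the Even
coordinate first. The first call does not accelerate, because each game has a
vertex whose only edge is a self-loop and whose two initial labels are lazy.

\begin{example}[Arbitrary lifts]\label{ex:lifts}
Let $d\ge4$ and let $\T^\Odd$ be the complete binary tree. The game has a
vertex $w$ of priority $2$ with a self-loop, and a vertex $v$ of priority $1$
with an edge to $w$. Put $a=\before(x_2)$.

First lift $w$ to its destination $(x_2,\top)$. From now on $v$ has Odd
destination $\top$ and Even destination above $a$. At the first lift of $v$,
give it the Even label $a$, and never change that label again. At every lift
of $v$, raise its Odd label by the least amount that takes it out of its
strip. Until it reaches the border, $v$ is invalid for both players, so no
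acceleration moves it. It therefore visits the strip $\{a\}\times[y]$ for
every Odd node $y$ of level $3$, and is lifted out of it by the call
$\ES(y,x_4)$. Thus at least $2^{d/2-1}$ calls do not accelerate, whereas
$M=O(d^2)$.
\end{example}

\begin{example}[Counting all calls]\label{ex:calls}
Let $d=4$ and let $\T^\Odd$ be the complete $m$-ary tree, whose root has
children $y_1,\dots,y_m$. The game has vertices $s_1,\dots,s_{m+1}$ of
priority $3$, each with a self-loop. For $1\le i\le m$ it also has a vertex
$u_i$ of priority $4$ with edges $s_{i+1}\to u_i\to s_i$, and a vertex $r_i$
of priority $1$ with edges to $s_i$ and $s_{m+1}$.

In the first strip, lift the vertices to their destinations in the order
\[
 s_1,\ u_1,\ \dots,\ s_m,\ u_m,\quad r_1,\ \dots,\ r_m,\quad s_{m+1}.
\]
For $i\le m$, this sends $s_i$ to $(\top,y_i)$ and $u_i$ to
$(\top,\after(y_i))$. Next $r_i$ goes to the first lazy positions of $[x_2]$
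and $[y_i]$. Finally $s_{m+1}$ goes to $(\top,\top)$, which makes every $r_i$
invalid for both players. So each call $\ES(x_2,y_i)$ takes place and makes
$m$ further calls. There are more than $m^2$ calls, whereas $M=O(m)$. The
factor $\delta$ in Theorem~\ref{thm:complexity} is therefore needed, even
with eager lifts and $\delta\le|\G|$.
\end{example}

\begin{example}[Self-loops]\label{ex:loops}
Let $d=2$ and let $\T^\Odd$ be a path. Take vertices $s$ and $s'$ of priority
$1$, each with a self-loop, and a vertex $u$ of priority $2$ with edges
$s'\to u\to s$. The universal algorithm computes $A_1=\{u,s'\}$ and
$U_1=\{s\}$, and returns $D=\{s'\}$. In the variant, the first run of (a)
gives the Even label $\top$ to $s$, $u$ and $s'$ in turn. No Odd label ever
changes, so $\mu^\Odd(s')\ne\top$.
\end{example}

\end{document}
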